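\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\LCM}{\operatorname{lcm}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\toP}{\xrightarrow{\Pp}}
\newcommand{\tod}{\xrightarrow{d}}

\title[Random Least Common Multiples with Memory]
{A Short Proof of the Phase Transition for Random Least Common Multiples with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Yang and Zhou proved that the logarithmic least common multiple of a
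subset of $\{1,\ldots,n\}$ selected by a correlated Bernoulli process changes
its fluctuation behavior at the memory parameter $a=1/2$. We give a short
proof of their theorem for all values of the parameters. The idea is to freeze
the memory at time $n/\log^2n$. A union bound shows that this has a negligible
effect. Conditionally on the past, what remains is a sum of independent
variables whose mean is nearly linear in a single random quantity. The law of
large numbers and all three fluctuation limits follow from this one
representation. We also give short proofs of the two boundary theorems of the
same authors.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}\label{sec:introduction}

Choose a random set $A_n\subset[n]:=\{1,\ldots,n\}$, write $X_j$ for the
indicator of $j\in A_n$, and let $L_n$ be the least common multiple of the
chosen integers. A prime power fails to divide $L_n$ exactly when none of its
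multiples has been chosen. In terms of the von Mangoldt function $\Lambda$ and
its summatory function $\psi$, this says that
\begin{equation}\label{eq:vm}
   \psi(n)-\log L_n=\sum_{d\le n}\Lambda(d)\prod_{r\le n/d}(1-X_{rd}).
\end{equation}

When the $X_j$ are independent Bernoulli$(\theta)$ variables, Cilleruelo,
Ru\'e, \v{S}arka and Zumalac\'arregui \cite{CRSZ} used this identity to prove a
law of large numbers for $\log L_n$. Alsmeyer, Kabluchko and Marynych
\cite{AKM} found Gaussian fluctuations of order $\sqrt{n\log n}$, as well as
Poisson limits for $\theta$ near zero and near one. Their central limit theorem
rests on the fact that the terms of \eqref{eq:vm} indexed by primes above
$\sqrt n$ involve disjoint sets of variables. Deviation principles for the same
model appear in \cite{WYZfunctional}.

Wang, Yang and Zhou \cite{WYZ} replaced independent selection by the correlated
Bernoulli process of Drezner and Farnum \cite{DreznerFarnum}, in which each
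decision repeats a randomly chosen earlier one with probability $a$. The
partial sums of this process, which are closely related to the elephant random
walk \cite{SchutzTrimper}, have a transition at $a=1/2$; see
\cite{Heyde,JamesJamesQi}. The main theorem of \cite{WYZ} shows that
$\log L_n$ inherits the transition. Its proof, the only one we know, expands a
stopped version of the large-prime sum into a martingale and a drift. It uses
the Rosenthal and Freedman inequalities, covariance bounds from the genealogy
of the copies, a truncation to finitely many blocks of primes, a bivariate
martingale central limit theorem, and a projection of the drift onto $|A_n|$.

We show that these steps can be replaced by conditioning at the single time
$m=\lfloor n/\log^2n\rfloor$. This time is so early that, with overwhelming
probability, every prime below it divides $L_n$. It is also so late that the
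fluctuation of the count is essentially decided, whenever that fluctuation is
large enough to matter. We therefore replace each later success probability by
its conditional expectation at time $m$. Given the past, the resulting
decisions are independent, and the argument of \cite{AKM} applies to them.
Memory then survives only in the conditional mean, which is found by a
first-order Taylor expansion. At $a=1/2$ the two Gaussian contributions are
independent because one is known at time $m$, while the limiting conditional
law of the other is nonrandom.

The theorems below, their constants, and the insight that memory acts through a
multiple of the centered count are due to \cite{WYZ}. The count martingale is
the one used in \cite{Heyde,JamesJamesQi}. Comparing dependent and independent
indicators through their conditional success probabilities is a classical
device in Poisson approximation \cite{Freedman,Serfling}, and couplings by
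common uniform variables have been used for elephant random walks, for example
in \cite{Qin}. Our contribution is the use of this comparison at the
intermediate time $m$. We rely on no result of \cite{WYZ} or \cite{AKM}, and we
prove the facts about the count that we need. The outside inputs are the prime
number theorem, Mertens' estimate, and textbook probability.

Section~\ref{sec:model} fixes the notation and states the results. The main
theorem is proved in Section~\ref{sec:fixed}. Section~\ref{sec:variable} gives
short proofs of the two boundary theorems of \cite{WYZ}, and
Section~\ref{sec:remarks} comments on the method. The standard estimates that
we use are stated in Appendix~\ref{app:estimates}.


\section{Model, notation, and main results}\label{sec:model}

The letter $p$ is reserved for primes. As usual, $\Lambda(d)=\log p$ if $d$ is
a positive power of $p$ and $\Lambda(d)=0$ otherwise, and
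\[
   \pi(x):=\sum_{p\le x}1,\qquad
   \vartheta(x):=\sum_{p\le x}\log p,\qquad
   \psi(x):=\sum_{d\le x}\Lambda(d).
\]
Limits are taken as $n\to\infty$, and $C$ stands for constants that do not
depend on $n$. We write $\|\cdot\|_r$ for the $L^r$ norm and $o_{L^1}(b_n)$ for
a random variable whose $L^1$ norm is $o(b_n)$.

Fix $a\in[0,1)$, let $\theta\in(0,1)$, and put $q:=1-\theta$. Let
$U_1,U_2,\ldots$ be independent and uniform on $(0,1)$, and let
$\calF_j:=\sigma(U_1,\ldots,U_j)$. Starting from $P_1:=\theta$, define
recursively
\begin{equation}\label{eq:model}
   X_j:=\1_{\{U_j\le P_j\}},\qquad
   M_j:=X_1+\cdots+X_j,\qquad
   P_{j+1}:=(1-a)\theta+a\frac{M_j}{j}.
\end{equation}
Then $\Pp(X_j=1\mid X_1,\ldots,X_{j-1})=P_j$, so $(X_j)$ is the correlated
Bernoulli process of \cite{WYZ}. Set
\[
   A_n:=\{j\le n:X_j=1\},\qquad
   T_n:=\log\LCM(A_n),\qquad
   D_n:=M_n-n\theta,
\]
where $\LCM(\varnothing)=1$. In the boundary regimes, $A_n$, $M_n$ and $T_n$
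are obtained by running \eqref{eq:model} with $\theta=\theta_n$.


\subsection{Fixed density}

For $a>1/2$, the sequence $D_n/n^a$ has a centered, nondegenerate $L^2$ limit
$W_{a,\theta}$; see Lemma~\ref{lem:count}. Define
\[
   g(q):=\sum_{k\ge1}\frac{q^k(1-q^k)}{k(k+1)},\qquad
   K_{a,\theta}:=\sum_{k\ge1}q^{k-1}\bigl(k^{-a}-(k+1)^{-a}\bigr)
      \sum_{r=1}^kr^{a-1}.
\]

\begin{theorem}[{\cite[Theorem~2.1]{WYZ}}]\label{thm:fixed}
For fixed $\theta\in(0,1)$ and $a\in[0,1)$,
\begin{equation}\label{eq:lln}
   \frac{T_n}{n}\toP\frac{\theta\log(1/\theta)}{1-\theta}.
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item for $0\le a<1/2$,
\[
   \frac{T_n-\E T_n}{\sqrt{n\log n}}\tod N\bigl(0,g(q)\bigr);
\]
\item for $a=1/2$,
\[
   \frac{T_n-\E T_n}{\sqrt{n\log n}}
   \tod N\bigl(0,g(q)+\theta qK_{1/2,\theta}^2\bigr);
\]
\item for $1/2<a<1$,
\[
   \frac{T_n-\E T_n}{n^a}\tod K_{a,\theta}W_{a,\theta}.
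\]
\end{enumerate}
\end{theorem}

The proof gives convergence in $L^1$ in \eqref{eq:lln} and in (iii).


\subsection{Sparse retention}

For $\lambda>0$, take a Poisson process of rate $(1-a)\lambda$ on $(0,1]$. Give
its points independent marks, the mark of a point $u$ being geometric on
$\{1,2,\ldots\}$ with success probability $u^a$. Let $N_{a,\lambda}$ be the sum
of the marks.

\begin{theorem}[{\cite[Theorem~2.2]{WYZ}}]\label{thm:sparse}
If $a\in[0,1)$ and $n\theta_n\to\lambda\in(0,\infty)$, then
$M_n\tod N_{a,\lambda}$ and $T_n/\log n\tod N_{a,\lambda}$.
\end{theorem}


\subsection{Near-complete retention}

At the other boundary the limit does not depend on $a$.

\begin{theorem}[{\cite[Theorem~2.3]{WYZ}}]\label{thm:complete}
If $a\in[0,1)$ and $1-\theta_n\sim\lambda(\log n)/n$ with $\lambda>0$, then
\[
   \frac{\psi(n)-T_n}{\log n}\tod\operatorname{Poisson}(\lambda/2).
\]
\end{theorem}


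\section{Proof of the fixed-density theorem}\label{sec:fixed}

Let $b_n:=\sqrt{n\log n}$ if $a\le1/2$, and $b_n:=n^a$ if $a>1/2$. After
recalling the count martingale, we approximate $T_n$ within $o_{L^1}(b_n)$ by a
sum of conditionally independent terms. We then compute the conditional mean
and variance of that sum.


\subsection{Count process}\label{subsec:count}

The constants in this subsection depend only on $a$. Let $\xi_j:=X_j-P_j$ and
$\gamma_j:=\Gamma(j+a)/\Gamma(j)\sim j^a$. For $j\ge2$ we have
$P_j=\theta+aD_{j-1}/(j-1)$, and hence
$D_j=(\gamma_j/\gamma_{j-1})D_{j-1}+\xi_j$. Therefore
\[
   Z_j:=\frac{D_j}{\gamma_j}=\sum_{i=1}^j\frac{\xi_i}{\gamma_i},
   \qquad Z_0:=0,
\]
is a centered $(\calF_j)$-martingale, and for $j\ge2$,
\begin{equation}\label{eq:P}
   P_j=\theta+c_jZ_{j-1},\qquad
   c_j:=\frac{a\gamma_{j-1}}{j-1}=aj^{a-1}(1+o(1))\quad(j\to\infty).
\end{equation}
In particular $\E X_j=\E P_j=\theta$, so that
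$\E\xi_j^2=\E[P_j(1-P_j)]\le q$. By orthogonality of the increments,
\begin{equation}\label{eq:L2}
   \|Z_j-Z_i\|_2^2\le Cq\sum_{i<h\le j}h^{-2a}
   \qquad\text{and}\qquad
   n^a\|Z_j\|_2\le C\sqrt q\,b_n
\end{equation}
whenever $0\le i\le j\le n$ and $n\ge2$.

The next lemma is known \cite{Heyde,JamesJamesQi}; we include a proof.

\begin{lemma}\label{lem:count}
If $a>1/2$, then $Z_n$ and $D_n/n^a$ converge in $L^2$ to the same centered,
nondegenerate variable $W_{a,\theta}$. If $a=1/2$, then
$Z_n/\sqrt{\log n}\tod N(0,\theta q)$.
\end{lemma}

\begin{proof}
For $a>1/2$, the sequence $(Z_n)$ is Cauchy in $L^2$ by \eqref{eq:L2}, and
$\E Z_n^2\ge\E Z_1^2>0$. For $a=1/2$, let
$\eta_j:=\1_{\{U_j\le\theta\}}-\theta$. The variables $\xi_j-\eta_j$ are
martingale differences, and for $j\ge2$,
\[
   \E(\xi_j-\eta_j)^2\le\E\bigl(X_j-\1_{\{U_j\le\theta\}}\bigr)^2
   =\E|P_j-\theta|\le Cb_j/j.
\]
Since $\sum_jb_j/j^2<\infty$, the difference
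$Z_n-\sum_{j\le n}\eta_j/\gamma_j$ is bounded in $L^2$. The last sum has
independent, centered, uniformly bounded terms and variance asymptotic to
$\theta q\log n$, so Proposition~\ref{prop:normal} applies.
\end{proof}


\subsection{Reduction to large primes}

For the rest of this section, let
\[
   m:=\lfloor n/\log^2n\rfloor,\qquad
   \calP_n:=\{p:m<p\le n\},\qquad
   k_p:=\lfloor n/p\rfloor,
\]
with $n$ so large that $m>\sqrt n$. For a zero-one sequence
$x=(x_j)_{m<j\le n}$, define
\[
   R(x):=\sum_{p\in\calP_n}\log p\prod_{r=1}^{k_p}(1-x_{rp}).
\]

\begin{lemma}\label{lem:reduction}
We have $\|\psi(n)-T_n-R(X)\|_1=O(\sqrt n)=o(b_n)$.
\end{lemma}

\begin{proof}
In \eqref{eq:vm}, the prime powers that are not primes contribute at most
$\psi(n)-\vartheta(n)=O(\sqrt n)$. A prime $p\le m$ has at least $\log^2n-1$
multiples in $[n]$, and $X_j=0$ forces $U_j>(1-a)\theta$. The expected
contribution of these primes is thus at most
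$\vartheta(m)\{1-(1-a)\theta\}^{\log^2n-1}=o(1)$.
\end{proof}


\subsection{Frozen memory and conditional limits}

For $m<j\le n$, define
\[
   Q_j:=\E(P_j\mid\calF_m)=\theta+c_jZ_m\in[0,1],
   \qquad
   Y_j:=\1_{\{U_j\le Q_j\}}.
\]
Given $\calF_m$, the $Y_j$ are independent Bernoulli$(Q_j)$ variables. The
remaining error terms are controlled by the numbers
$s_p:=\sum_{r\le k_p}c_{rp}$. Since $0\le c_j\le Caj^{a-1}$ and
$a\sum_{r\le k}r^{a-1}\le k^a$, we have
\begin{equation}\label{eq:s}
   s_p\le\frac{Cn^a}{p},
   \qquad\text{and hence}\qquad
   \sum_{p\in\calP_n}s_p\log p\le Cn^a\log\log n
\end{equation}
by Mertens' estimate \eqref{eq:mertens}.

\begin{lemma}\label{lem:freeze}
We have $R(X)=R(Y)+o_{L^1}(b_n)$.
\end{lemma}

\begin{proof}
The indicators $X_j$ and $Y_j$ differ only when $U_j$ falls between $P_j$ and
$Q_j$, both of which are $\calF_{j-1}$-measurable. Thus, for $m<j\le n$,
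\[
   \Pp(X_j\ne Y_j)=\E|P_j-Q_j|=c_j\E|Z_{j-1}-Z_m|\le c_j\|Z_n-Z_m\|_2.
\]
A union bound over the multiples of each prime, followed by \eqref{eq:L2} and
\eqref{eq:s}, gives
\[
   \|R(X)-R(Y)\|_1
   \le\|Z_n-Z_m\|_2\sum_{p\in\calP_n}s_p\log p
   \le C\bigg(\sum_{m<j\le n}\Big(\frac nj\Big)^{2a}\bigg)^{1/2}\log\log n.
\]
If $a\le1/2$, the last sum is at most $n\log(n/m)=O(n\log\log n)$. If $a>1/2$,
it is at most $\sum_{j>m}(n/j)^2\le n^2/m=O(n\log^2n)$. In both cases the
right-hand side is $o(b_n)$.
\end{proof}

As $m>\sqrt n$, distinct primes in $\calP_n$ have no common multiple in $[n]$.
Given $\calF_m$, the products $B_p:=\prod_{r\le k_p}(1-Y_{rp})$,
$p\in\calP_n$, are therefore independent Bernoulli variables with means
\[
   \beta_p:=\prod_{r=1}^{k_p}(q-c_{rp}Z_m).
\]
Consider $\prod_{r\le k_p}(q-tc_{rp}Z_m)$ as a function of $t\in[0,1]$. Each
factor lies between $q$ and $1-Q_{rp}$, hence in $[0,1]$. The first two
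derivatives are then bounded in absolute value by $s_p|Z_m|$ and $s_p^2Z_m^2$,
and Taylor's formula yields
\begin{equation}\label{eq:taylor}
   |q^{k_p}-\beta_p|\le s_p|Z_m|,\qquad
   |q^{k_p}-\beta_p-q^{k_p-1}s_pZ_m|\le s_p^2Z_m^2.
\end{equation}
The second bound will give the conditional mean of $R(Y)$, and the first its
conditional variance. Put
\[
   \mu_n:=\psi(n)-\sum_{p\in\calP_n}q^{k_p}\log p,
   \qquad
   G_n:=\sum_{p\in\calP_n}(\beta_p-B_p)\log p.
\]

\begin{proposition}\label{prop:mean}
For every $a\in[0,1)$,
\begin{equation}\label{eq:representation}
   T_n=\mu_n+G_n+K_{a,\theta}\,n^aZ_m+o_{L^1}(b_n).
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:reduction} and~\ref{lem:freeze}, $T_n$ differs by
$o_{L^1}(b_n)$ from
\[
   \psi(n)-R(Y)=\mu_n+G_n+\sum_{p\in\calP_n}(q^{k_p}-\beta_p)\log p.
\]
Replace the last sum by $\kappa_nZ_m$, where
$\kappa_n:=\sum_{p\in\calP_n}q^{k_p-1}s_p\log p$. By \eqref{eq:taylor},
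\eqref{eq:s} and \eqref{eq:L2}, the $L^1$ error is at most
\[
   \E Z_m^2\sum_{p\in\calP_n}s_p^2\log p
   \le\frac{Cb_n^2\log\log n}{m}=o(b_n).
\]
Since $n^a\|Z_m\|_1=O(b_n)$, it remains to show that
$\kappa_n/n^a\to K_{a,\theta}$. Define $f$ on $(0,1]$ by
\[
   f(x):=ax^{a-1}q^{k-1}\sum_{r=1}^kr^{a-1}
   \qquad\text{for }\frac1{k+1}<x\le\frac1k.
\]
This function is bounded by $\sup_kk(k+1)q^{k-1}$, and its integral is
$K_{a,\theta}$. Because $m\to\infty$, the asymptotic formula in \eqref{eq:P}
holds uniformly for $j>m$. Hence, by the prime number theorem in the form
\eqref{eq:riemann},
\[
   \frac{\kappa_n}{n^a}
   =\frac{1+o(1)}{n}\sum_{p\in\calP_n}f(p/n)\log p
   \longrightarrow K_{a,\theta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:clt}
For every $a\in[0,1)$, we have $\E G_n^2=O(n\log n)$, and for each real $t$,
\[
   \E\bigl(e^{\ii tG_n/\sqrt{n\log n}}\bigm|\calF_m\bigr)
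   \longrightarrow e^{-t^2g(q)/2}\qquad\text{in }L^1.
\]
\end{proposition}

\begin{proof}
Given $\calF_m$, the variable $G_n/\sqrt{n\log n}$ is a sum of independent
centered terms, each bounded by $\sqrt{(\log n)/n}$, with total variance
\[
   \sigma_n^2:=\frac1{n\log n}\sum_{p\in\calP_n}\beta_p(1-\beta_p)\log^2p
   \le\frac{\vartheta(n)}n\le C.
\]
This proves the first claim. By Proposition~\ref{prop:normal}, applied
conditionally, the second follows if $\sigma_n^2\to g(q)$ in $L^1$. By
\eqref{eq:taylor}, replacing every $\beta_p$ by $q^{k_p}$ changes $\sigma_n^2$
by at most $n^{-1}|Z_m|\sum_{p\in\calP_n}s_p\log p$. The expectation of this
quantity is $O(n^{-1}b_n\log\log n)=o(1)$. Finally, $\log p\sim\log n$
uniformly on $\calP_n$, so \eqref{eq:riemann} gives
\[
   \frac1{n\log n}\sum_{p\in\calP_n}q^{k_p}(1-q^{k_p})\log^2p
   \longrightarrow
   \int_0^1q^{\lfloor1/x\rfloor}\bigl(1-q^{\lfloor1/x\rfloor}\bigr)\dd x
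   =g(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Both $G_n$ and $n^aZ_m$ are centered and have $L^2$ norm $O(b_n)=o(n)$. By
\eqref{eq:representation} and \eqref{eq:riemann}, $T_n/n$ therefore converges
in $L^1$ to
\[
   \lim_{n\to\infty}\frac{\mu_n}n
   =1-\sum_{k\ge1}\frac{q^k}{k(k+1)}
   =\frac{\theta\log(1/\theta)}{1-\theta}.
\]
Subtracting from \eqref{eq:representation} its expectation, we also obtain
\[
   T_n-\E T_n=G_n+K_{a,\theta}\,n^aZ_m+o_{L^1}(b_n).
\]

If $a<1/2$, the first bound in \eqref{eq:L2} gives $n^a\|Z_m\|_2=O(\sqrt n)$,
and (i) follows from Proposition~\ref{prop:clt}. If $a>1/2$, then
$G_n/n^a\to0$ and $Z_m\to W_{a,\theta}$ in $L^2$, which proves (iii). If
$a=1/2$, we condition on $\calF_m$ and use Proposition~\ref{prop:clt} to get
\[
   \E\exp\bigg\{\ii t\,\frac{T_n-\E T_n}{\sqrt{n\log n}}\bigg\}
   =e^{-t^2g(q)/2}\,
    \E\exp\bigg\{\ii t\,\frac{K_{1/2,\theta}Z_m}{\sqrt{\log n}}\bigg\}+o(1).
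\]
Since $\log m\sim\log n$, Lemma~\ref{lem:count} shows that the expectation on
the right tends to $\exp\{-t^2\theta qK_{1/2,\theta}^2/2\}$. This proves (ii).
\end{proof}


\section{Proofs for variable retention}\label{sec:variable}

We now take $\theta=\theta_n$ and $q=1-\theta_n$. In the sparse regime the law
of $A_n$ can be computed directly. In the near-complete regime we compare the
decisions with independent ones, which amounts to freezing the memory at time
zero. The arithmetic reductions in both proofs are those of
\cite[Section~6]{AKM}, also used in \cite{WYZ}.


\subsection{Sparse retention}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Consider an initially empty population on the time interval $(0,1]$.
Immigrants arrive at rate $\nu:=(1-a)\lambda$, and each individual alive at
time $t$ gives birth at rate $a/t$. A family founded at time $u$ is a rate-one
Yule process run for time $a\log(1/u)$, so its final size is geometric with
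success probability $u^a$. The final population size is thus finite and
distributed as $N_{a,\lambda}$.

The vector of jump times of the population lies in the disjoint union $S$ of
the simplices $S_k:=\{0<t_1<\cdots<t_k<1\}$, $k\ge0$. We equip $S_k$ with
Lebesgue measure, $S_0$ being a point of mass one. The density of this vector
is the product of the rates at the jumps times the exponential of minus the
integrated total rate, that is,
\[
   F(\mathbf t)=e^{-\nu}\prod_{i=1}^k
      \Big(\nu+\frac{a(i-1)}{t_i}\Big)t_i^a,
   \qquad\mathbf t\in S_k.
\]

For $\mathbf t\in S_k$, put $j_i:=\lceil nt_i\rceil$. Let
$F_n(\mathbf t):=n^k\,\Pp(A_n=\{j_1,\ldots,j_k\})$ if the $j_i$ are distinct,
and $F_n(\mathbf t):=0$ otherwise. Each $k$-element subset of $[n]$ corresponds
to a box of volume $n^{-k}$, so $F_n$ is a probability density on $S$. Fix
$\mathbf t$ and let $n$ be large. On the event $A_n=\{j_1,\ldots,j_k\}$, the
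success probabilities take the values
\[
   P_1=\theta_n,\qquad
   P_j=(1-a)\theta_n+\frac{a\,\#\{i:j_i<j\}}{j-1}\quad(2\le j\le n).
\]
These are $O(1/n)$ uniformly in $j$. Moreover, $nP_{j_i}\to\nu+a(i-1)/t_i$ and
$\sum_{j\le n}P_j\to\nu+a\sum_i\log(1/t_i)$. Consequently,
\[
   F_n(\mathbf t)=\prod_{i=1}^k(nP_{j_i})
      \prod_{j\in[n]\setminus\{j_1,\ldots,j_k\}}(1-P_j)
   \longrightarrow F(\mathbf t).
\]
By Scheff\'e's lemma, $\int_S|F_n-F|\to0$. Integrating over $S_k$ for each $k$
proves that $M_n\tod N_{a,\lambda}$.

Next, $M_n\log n-T_n$ has the law of
$h_n(\mathbf t):=k\log n-\log\LCM(j_1,\ldots,j_k)$ under the density $F_n$.
Comparing the exponents of each prime shows that $\prod_ij_i$ divides
$\LCM(j_1,\ldots,j_k)\prod_{i<l}\gcd(j_i,j_l)$. Hence
\[
   0\le h_n(\mathbf t)\le\sum_{i=1}^k\log\frac1{t_i}
      +\sum_{i<l}\sum_{d\ge1}\Lambda(d)\1_{\{d\mid j_i,\ d\mid j_l\}}.
\]
The integral of the right-hand side over $(0,1)^k$ is at most
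$k+k^2\sum_d\Lambda(d)/d^2<\infty$. Thus $h_n/\log n\to0$ in Lebesgue measure
on each $S_k$. As $F$ is integrable, its integral over
$\{h_n>\varepsilon\log n\}$ tends to zero for every $\varepsilon>0$, and then
so does that of $F_n$. Therefore $T_n/\log n-M_n\toP0$.
\end{proof}


\subsection{Near-complete retention}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Here $q\sim\lambda(\log n)/n$; recall that \eqref{eq:P} and \eqref{eq:L2} are
uniform in $\theta$. For $d\le n/2$, conditioning on $\calF_{2d-1}$ and using
the Cauchy--Schwarz inequality, we find
\[
   \Pp(X_d=X_{2d}=0)=\E\bigl[(1-X_d)(q-c_{2d}Z_{2d-1})\bigr]
   \le q^2+c_{2d}\sqrt q\,\|Z_{2d-1}\|_2\le q^2+\frac{Cqb_n}{d}.
\]
The terms of \eqref{eq:vm} with $d\le n/2$ thus have total expectation
$O(nq^2+qb_n\log n)=o(1)$. Those with $d>n/2$ and $d$ not prime have total
expectation $O(q\sqrt n)=o(1)$. Since $\log p\sim\log n$ uniformly on
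$(n/2,n]$, it suffices to prove the Poisson limit for
$H_n:=\#\{p\in(n/2,n]:X_p=0\}$.

Let $\ell:=\lceil\sqrt{n/q}\,\rceil$, so that $\ell=o(n)$ and
$\sqrt{qn}\le q\ell$. Using $\E|\xi_j|=2\E[P_j(1-P_j)]\le2q$ up to time $\ell$
and \eqref{eq:L2} afterwards, we get
\[
   \E|Z_n|\le\E|Z_\ell|+\|Z_n-Z_\ell\|_2
   \le Cq\ell^{1-a}+C\sqrt{qn}\,\ell^{-a}=o(qn^{1-a}).
\]
Hence $\E|P_j-\theta|\le c_j\E|Z_n|=o(q)$ uniformly for $n/2<j\le n$. By a
union bound, $H_n$ equals $\#\{p\in(n/2,n]:U_p>\theta\}$ outside an event of
probability $o(q\pi(n))=o(1)$. The latter count is binomial, with success
probability $q\to0$ and mean $q\{\pi(n)-\pi(n/2)\}\to\lambda/2$. It therefore
converges to the Poisson law with mean $\lambda/2$.
\end{proof}


\section{Concluding remarks}\label{sec:remarks}

The representation \eqref{eq:representation} is proved in the same way for all
$a\in[0,1)$. The transition appears only at the last step, when the arithmetic
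term $G_n$, of order $\sqrt{n\log n}$, is compared with the memory term
$n^aZ_m$. The crude union bound in Lemma~\ref{lem:freeze} succeeds even at
$a=1/2$ because the variance of $Z_n$ is then spread evenly over about $\log n$
dyadic time intervals, and freezing discards only $O(\log\log n)$ of them.

Our estimates concern one value of $n$ at a time. The functional limit theorem
and the other arithmetic weights proposed in \cite[Section~5]{WYZ} are not
treated here.


\appendix

\section{Auxiliary estimates}\label{app:estimates}

\begin{proposition}[Sums over primes]\label{prop:primes}
As $x\to\infty$, we have $\vartheta(x)\sim x$, $\pi(x)\sim x/\log x$,
$\psi(x)-\vartheta(x)=O(\sqrt x)$, and
\begin{equation}\label{eq:mertens}
   \sum_{p\le x}\frac{\log p}p=\log x+O(1),\qquad
   \sum_{d\le x}\frac{\Lambda(d)}d=\log x+O(1).
\end{equation}
If $f$ is bounded on $(0,1]$ and has at most countably many discontinuities,
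and if $m=o(n)$, then
\begin{equation}\label{eq:riemann}
   \frac1n\sum_{m<p\le n}f(p/n)\log p\longrightarrow\int_0^1f(x)\dd x.
\end{equation}
\end{proposition}

\begin{proof}
For the prime number theorem and Mertens' estimates \eqref{eq:mertens}, see
\cite[Chapters~4 and~13]{Apostol}. Next,
$\psi(x)-\vartheta(x)=\sum_{2\le r\le\log_2x}\vartheta(x^{1/r})=O(\sqrt x)$.
The measure with mass $(\log p)/n$ at $p/n$, for $m<p\le n$, has distribution
function $\vartheta(nx)/n+o(1)\to x$ on $[0,1]$. It thus converges weakly to
Lebesgue measure, which implies \eqref{eq:riemann}.
\end{proof}

\begin{proposition}[Normal approximation]\label{prop:normal}
Let $V$ be a finite sum of independent centered variables, each bounded in
absolute value by $\varepsilon\le1$, and let $\sigma^2=\E V^2$. Then, for every
real $t$,
\[
   \bigl|\E e^{\ii tV}-e^{-t^2\sigma^2/2}\bigr|
   \le(|t|^3+t^4)\,\varepsilon\sigma^2.
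\]
\end{proposition}

\begin{proof}
A summand of variance $v\le\varepsilon^2$ has characteristic function within
$|t|^3\varepsilon v$ of $1-t^2v/2$, and this number is within
$t^4v^2\le t^4\varepsilon v$ of $e^{-t^2v/2}$. Now use
$|\prod z_i-\prod w_i|\le\sum|z_i-w_i|$, valid for $|z_i|,|w_i|\le1$.
\end{proof}


\end{document}
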